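# An Exact Linear Law for Adsorption on High-Entropy Alloys: Provable Transfer from Monometallic Data with an Optimal Number of Local Surface Energy Descriptors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adsorption energies on high-entropy alloys (HEAs) can be estimated by linear regression on a local surface energy (LSE), using only monometallic training data. Such models carry no error bound and offer no route to convergence. We supply both for Newns–Anderson chemisorption on an arbitrary tight-binding host. We generalize the LSE by shifting the level of the surface atom and weakening its bonds, and prove that the adsorption energy is exactly linear in this family of clean-surface energies. The weights are explicit and do not depend on the composition, atomic arrangement, size, shape, Fermi level or temperature of the particle. At fixed positive electronic temperature, $O(\log^2(1/\varepsilon))$ descriptors give error $\varepsilon$ at every site of every alloy. Their coefficients can be learned from equally many calculations on one monometallic particle, without knowing the adsorbate Hamiltonian. No linear model with adsorbate-independent descriptors can use asymptotically fewer. All results are analytical.

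## 1 Introduction

Almost every surface atom of an HEA nanoparticle (NP) has its own chemical environment. The resulting spread of adsorption energies makes these materials attractive catalysts [1] and makes them expensive to screen with density functional theory (DFT). Neural network potentials (NNPs) [2], networks that predict adsorption energies directly [3] and frozen molecular probes [4] all reduce the cost, but they evaluate the adsorbate at each site.

Descriptor models use the clean surface instead. Examples are the d-band centre [5], the generalized coordination number (GCN) [6] and the stability of the site atom [7]. Some can be trained on pure metals alone. Li et al. [8] obtained a root-mean-square error (RMSE) of 0.152 eV for OH on HEAs in this way. Shiota, Ishihara and Mizukami [9] introduced the LSE, the NNP energy of a surface atom relative to its bulk value. Their one-descriptor linear model reproduced NNP adsorption energies of CO on IrPdPtRhRu with an RMSE of 0.150 eV. They reached 0.058 eV with nonlinear regression, which required adsorption data on the HEA itself. We know of no error bound for any such transfer from pure metals to alloys.

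Chemisorption theory provides exact formulas in terms of local Green's functions [10–12]. These formulas are nonlinear, and they require both spectral data and the adsorbate Hamiltonian. Thomas, Chen and Ortner [13] proved exponential convergence of body-ordered approximations to tight-binding site energies at positive temperature. Neither line of work shows that a regression on monometallic energies is valid on an alloy.

Here we prove that it is, provided the single LSE is replaced by a small family of related energies. We derive an exact linear law, show that its discretization converges exponentially, calibrate it on one monometallic NP, and prove that the number of descriptors has the optimal order.

## 2 Methods

Section 2.1 specifies the model, Section 2.2 defines the descriptors, and Section 2.3 describes the regression.

### 2.1 Target systems and problems

A *host* consists of a finite Hermitian matrix and a Fermi level $\mu$. We write the matrix as

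$$H=\begin{pmatrix}e_0&b^\dagger\\ b&R\end{pmatrix},\qquad s(z)=e_0+b^\dagger(z-R)^{-1}b .$$

The first orbital is the binding orbital of the surface atom. Its level is $e_0$, its bond integrals form the vector $b$, and $R$ describes the rest of the particle. Because $R$ is arbitrary, the model covers any number of elements, any shape and any defects. The level $e_0$ may depend on the environment.

An *adsorbate* is a Hermitian matrix $A$ of any size, coupled to the binding orbital by a vector $u\ne0$. We set $V=\|u\|$ and define a probability measure $\sigma$ by

$$\Sigma(z)=u^\dagger(z-A)^{-1}u=V^2\int\frac{d\sigma(a)}{z-a}.$$

Let $T$ be the electronic temperature in energy units. The grand potential, including spin, is

$$\Omega(H)=\operatorname{Tr}f(H),\qquad f(E)=-2T\ln\left(1+e^{-(E-\mu)/T}\right),$$

with $f(E)=2\min(E-\mu,0)$ at $T=0$. If $H_{\rm ad}$ is the coupled Hamiltonian, the adsorption energy is

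$$E_{\rm ad}=\Omega(H_{\rm ad})-\Omega(H)-\Omega(A). \tag{1}$$

A constant $\beta$ may be added for repulsion and sp bonding. The model assumes that $A$, $u$ and $\beta$ depend only on the molecule and on the element M that binds it. Binding through several orbitals is treated in Section 3.4.

For error bounds we fix an energy unit and an interval $J\subset[-1,1]$ of positive length. Hosts and adsorbates are *admissible* if

$$|e_0|,\ \|b\|,\ \|A\|,\ V\le1,\qquad \mu\in J.$$

No restriction is placed on $R$.

### 2.2 Generalized local surface energy descriptor

For real $v$ and $0\le\lambda\le1$, scale the binding orbital by $\sqrt\lambda$ and apply a potential $v$ to it:

$$H(v,\lambda)=\begin{pmatrix}\lambda e_0+v&\sqrt\lambda\,b^\dagger\\ \sqrt\lambda\,b&R\end{pmatrix},\qquad L(v,\lambda)=\Omega(H(v,\lambda))-\Omega(R). \tag{2}$$

We call $L$ the *generalized LSE*. The value $L(0,1)$ is the energy of inserting the unmodified orbital into its vacancy. After subtraction of the bulk value, it is a counterpart of the LSE of ref. [9]. As a difference of total energies, $L$ needs no partition of the energy among atoms.

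The derivative $\partial_vL$ is the occupation of the binding orbital and lies in $[0,2]$. The quantity

$$\chi(v,\lambda)=-\partial_v^2L(v,\lambda)\ge0$$

is, up to sign convention, the self-polarizability of Coulson and Longuet-Higgins [14].

### 2.3 Prediction model based on monometallic data

Let $(v_j,\lambda_j)$ be the $p\times p$ Chebyshev grid on $Q=[-2,2]\times[0,1]$, with $p\ge2$. The model is

$$E_{\rm pred}=\hat\beta+\sum_{j=1}^{p^2}\hat\alpha_j\,L(v_j,\lambda_j). \tag{3}$$

To train it, choose any one site of any one monometallic NP of M, admissible and with $b\ne0$. Let $\mathcal F$ be the family of hosts obtained by replacing $b$ with $\sqrt\tau\,b$, for $\tau\in[\tfrac12,1]$, and letting $\mu$ range over $J$. Physically, this stretches the bonds of the site atom and changes the electrode potential.

Adsorption energies are computed on a $p\times p$ Chebyshev grid in $(\mu,\tau)$. Equation (3) is then fitted by least squares, subject to

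$$\sum_j\hat\alpha_j=0,\qquad \sum_j|\hat\alpha_j|\le C_0p^5, \tag{4}$$

where $C_0$ is the absolute constant in Theorem 2. The first constraint makes any bulk reference energy cancel.

## 3 Results

Sections 3.1–3.3 give the exact law, its convergence and its transfer from monometallic data. Section 3.4 treats several binding orbitals. Section 3.5 gives lower bounds, and Section 3.6 considers cost. Proofs are in Section 6. The symbols $C$, $c$ and $\theta\in(0,1)$ denote positive constants that may change from line to line.

### 3.1 Exact relation between adsorption energy and LSE

Let $\rho_\lambda$ be the free convolution of two distributions: that of $(1-\lambda)a$ with $a\sim\sigma$, and the centred semicircle law of variance $\lambda(1-\lambda)V^2$. Section 6.1 recalls the properties we need. For an adsorbate with one level $a$,

$$\rho_\lambda(v)=\frac{\sqrt{\left[4V^2\lambda(1-\lambda)-(v-(1-\lambda)a)^2\right]_+}}{2\pi V^2\lambda(1-\lambda)} .$$

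Define the probability average

$$\langle F\rangle=\int_0^1d\lambda\int\rho_\lambda(v)F(v,\lambda)\,dv .$$

It depends only on the adsorbate. For admissible adsorbates it is supported in $Q$.

**Theorem 1 (exact linear law).** *For every host, every adsorbate and every $T\ge0$,*

$$E_{\rm ad}=V^2\langle\partial_v^2L\rangle=-V^2\langle\chi\rangle. \tag{5}$$

*At $T=0$, $\chi\,dv$ is understood as a measure.*

Equation (5) resembles second-order perturbation theory, but it holds at any coupling strength. As a check, take $b=0$, $e_0=a=\mu=0$ and $T=0$. Then $\chi=2\delta(v)$, and

$$E_{\rm ad}=-2V^2\int_0^1\frac{d\lambda}{\pi V\sqrt{\lambda(1-\lambda)}}=-2V,$$

which is the bond energy of a dimer.

Adsorption may also shift the site level and weaken its bonds, replacing $H$ by $H(v_0,\lambda_0)$. Applying Theorem 1 to that host gives

$$E_{\rm ad}=L(v_0,\lambda_0)-L(0,1)+V^2\left\langle\partial_v^2L(v+\lambda v_0,\lambda\lambda_0)\right\rangle ,$$

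which is still linear in $L$.

### 3.2 Convergence with the number of descriptors

Let $\ell_j$ be the Lagrange polynomials of the grid on $Q$, and set $\alpha_j=V^2\langle\partial_v^2\ell_j\rangle$. For $n\ge0$, write $\omega_n=(2n+1)\pi T$ and $z_n=\mu+i\omega_n$.

**Theorem 2 (finite models).** *Let $T>0$.*

*(a) For all admissible hosts and adsorbates,*

$$\Big|E_{\rm ad}-\sum_j\alpha_jL(v_j,\lambda_j)\Big|\le Ce^{-cp}, \tag{6}$$

*where $C$ and $c$ depend only on $T$. The coefficients satisfy (4) with an absolute constant $C_0$.*

*(b) Suppose also that $|s(z_n)|\le K$ and $\omega_n+|\operatorname{Im}s(z_n)|\ge\Gamma>0$ for all $n\ge0$. Suppose that the levels of $A$ lie at least $\delta\in(0,1]$ away from $J$. Then a model with $3p^2$ descriptors and host-independent coefficients satisfies (6), with constants that depend only on $K$, $\Gamma$ and $\delta$.*

Part (b) describes a closed-shell molecule on a metallic site. Its constants do not deteriorate as $T$ decreases, as long as the stated conditions hold.

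### 3.3 Transfer from a monometallic NP to HEAs

**Theorem 3 (transfer).** *Let $T>0$, and let the adsorbate be admissible but unknown. Suppose each of the $p^2$ training values in Section 2.3 differs from $E_{\rm ad}+\beta$ by at most $\eta\le1$. Then, on every admissible host,*

$$|E_{\rm pred}-(E_{\rm ad}+\beta)|\le Cp^5\left(e^{-cp}+\eta\right)^\theta . \tag{7}$$

*The constants depend only on $T$, $J$ and the reference NP.*

With exact training values, $O(\log^2(1/\varepsilon))$ monometallic calculations per element therefore give error $\varepsilon$ on all alloys. No adsorption energy on an alloy is used.

The bound holds site by site. Every quantile of a predicted adsorption-energy distribution is consequently within $\varepsilon$ of its exact value. This is true for any ensemble of particles, including ensembles with short-range order.

### 3.4 Universality with respect to the binding orbitals

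On-top CO binds through three channels: $5\sigma$ couples to $d_{z^2}$, and the two $2\pi^*$ orbitals couple to $d_{xz}$ and $d_{yz}$. More generally, suppose that $d$ mutually uncoupled adsorbate blocks bind to $d$ orthonormal host orbitals, one each. The host may mix these orbitals arbitrarily.

Let $F(v_1,\lambda_1,\dots,v_d,\lambda_d)$ be the grand potential of the clean host with modification (2) applied to each of the $d$ orbitals. Define

$$\mathcal D_kF=F\big|_{(v_k,\lambda_k)=(0,1)}+V_k^2\langle\partial_{v_k}^2F\rangle_k ,$$

where the average is that of block $k$.

**Corollary 1.** *For $T>0$,*

$$E_{\rm ad}=\mathcal D_1\cdots\mathcal D_dF-\Omega(H).$$

*If each channel is admissible and $d$ is fixed, a host-independent linear combination of $O(\log^{2d}(1/\varepsilon))$ values of $F$ has error at most $\varepsilon$.*

### 3.5 Comparison with other descriptor models

A single LSE cannot determine the adsorption energy, even through a nonlinear function. In eV, take $T=\mu=0$, $a=1$, $V=2$ and the two hosts

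$$H_\pm=\begin{pmatrix}0&2\\2&\pm1\end{pmatrix}.$$

Both have $L(0,1)=1-\sqrt{17}$. Their local densities of states are mirror images. They therefore share the band centre, the band width and the site-projected energy $f(H)_{00}$, as well as the GCN.

The coupled spectra are $\{1,(1\pm\sqrt{33})/2\}$ for $H_+$ and $\{0,\pm3\}$ for $H_-$. Hence

$$E_{\rm ad}^+=\sqrt{17}-\sqrt{33}\approx-1.62,\qquad E_{\rm ad}^-=\sqrt{17}-5\approx-0.88 .$$

Any function of the listed descriptors errs by more than 0.37 eV on one of the two hosts.

The next result covers every possible choice of descriptors.

**Theorem 4 (optimality).** *Let $T>0$, and let $d_1,\dots,d_m$ be arbitrary real functions of the host. Suppose that, for each one-level adsorbate with $V^2\in[\tfrac12,1]$ and $|a|\le1$, some affine combination of $d_1,\dots,d_m$ is within $\varepsilon$ of $E_{\rm ad}$ throughout $\mathcal F$. Then, for all sufficiently small $\varepsilon$,*

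$$m\ge c\log^2(1/\varepsilon).$$

The optimal number of adsorbate-independent descriptors in a linear model is thus $\Theta(\log^2(1/\varepsilon))$. In particular, no redefinition of atomic energies can make a one-descriptor linear model converge.

The same bound applies to any scheme that predicts by a linear combination of $m$ training energies with adsorbate-independent hosts and weights. Those weights serve as the functions $d_j$.

### 3.6 Computational efficiency

One diagonalization of the clean particle gives the local Green's function $G_{00}(z)=1/(z-s(z))$ at every site. Equation (10) below then gives all descriptors, which can be reused for every molecule. Each prediction is an inner product of length $p^2$. Neither $p$ nor the number of training calculations per element grows with the size of the alloy particle or the number of its components.

## 4 Discussion

Shiota et al. [9] observed an approximately linear relation between adsorption energy and LSE, with nonlinear deviations on HEAs. In the present model, all such deviations disappear once the site is probed over a range of levels and bond strengths. They also suggested adding binary and ternary adsorption data to improve accuracy. Theorem 3 shows that richer descriptors and richer monometallic data already suffice here.

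Lemma 1 below has close mathematical relatives. Positive measures that represent traces of functions of two Hermitian matrices underlie Stahl's theorem [15] and Heinävaara's tracial joint spectral measures [16]. Dinh, Le and Vuong [17] constructed a positive planar measure for the trace lost when off-diagonal blocks are deleted. Lemma 1 is an explicit rank-one formula of this kind, and we claim no priority for the existence of such a measure. The additional step is to insert the complex, energy-dependent function $s(z)$, so that one measure serves all hosts. To our knowledge, the resulting adsorption law and Theorems 2–4 are new.

The improvement is a guarantee within a model, and it has three limitations.

- The theorems concern one-electron Hamiltonians at a given geometry. They do not cover self-consistent charge redistribution on adsorption, general structural relaxation or the errors of an NNP. No calculations were performed, so we do not claim a lower RMSE on the data of refs. [8,9].
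- The constants are not optimized. The exponent $\theta$ may be small, so the regression may need very precise data. If $A$ and $u$ are known from a monometallic electronic-structure calculation, Theorem 2 gives the coefficients directly.
- The descriptors and training data require control of a local potential, of bond integrals and of the Fermi level, which standard NNPs do not provide. Theorems 3 and 4 are proved for one binding orbital.

## 5 Conclusion

For Newns–Anderson chemisorption on any tight-binding alloy, the adsorption energy is an exact linear functional of the generalized LSE. At fixed positive temperature, a regression on one monometallic particle reaches any accuracy $\varepsilon$ on all HEA sites with $O(\log^2(1/\varepsilon))$ descriptors. This order is optimal among linear models with adsorbate-independent descriptors. Testing these descriptors with self-consistent electronic-structure methods is the natural next step.

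## 6 Mathematical Details

### 6.1 Standard results

For functions on a rectangle, write $\|F\|=\sup(|F|+|\partial_v^2F|)$.

**(F1) Free convolution [18,19].** The measure $\rho_\lambda$ is the law of

$$X_\lambda=(1-\lambda)\mathsf a+V\sqrt{\lambda(1-\lambda)}\,\mathsf g .$$

Here $\mathsf a$ has law $\sigma$, and $\mathsf g$ is a freely independent semicircular element of variance 1 and norm 2. For $\operatorname{Im}x>0$, the Cauchy transform $G(x,\lambda)=\int(x-v)^{-1}d\rho_\lambda(v)$ satisfies

$$G=\int\frac{d\sigma(a)}{x-(1-\lambda)a-\lambda(1-\lambda)V^2G}. \tag{8}$$

For $0<\lambda<1$, $\rho_\lambda$ has a continuous density bounded by $1/(\pi V\sqrt{\lambda(1-\lambda)})$. The expression for $X_\lambda$ shows that $G$ is smooth for $0<\lambda<1$ and continuous up to the endpoints. It also gives $\|X_\lambda\|\le2$ for admissible adsorbates.

**(F2) Polynomial approximation [20].** Let $F$ be holomorphic and bounded by $M$ on a fixed complex neighbourhood of a rectangle. Its interpolant on the $p\times p$ Chebyshev grid satisfies $\|F-\Pi_pF\|\le CMe^{-cp}$.

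The interpolant of data bounded by 1 is bounded by $C\log^2(p+1)$. By Markov's inequality, its second derivative is bounded by $Cp^5$. A polynomial of degree at most $p$ in each variable, bounded by 1 on the rectangle, has absolute coefficient sum at most $C^p$. Each statement follows from its one-variable version applied twice.

**(F3) Two-constants theorem [21].** Let $D\subset\mathbb C^k$ be bounded, open and connected. Let $U\subset D\cap\mathbb R^k$ be nonempty and open in $\mathbb R^k$, and let $D'\subset D$ be compact. There is a $\theta\in(0,1)$ such that every bounded holomorphic $F$ on $D$ satisfies

$$\sup_{D'}|F|\le\Big(\sup_U|F|\Big)^\theta\Big(\sup_D|F|\Big)^{1-\theta}.$$

### 6.2 Proof of Theorem 1

**Lemma 1.** *If $\operatorname{Im}\zeta>0$ and $\operatorname{Im}s\le0$, then*

$$\ln\left(1-\frac{\Sigma(\zeta)}{\zeta-s}\right)=-V^2\left\langle(\zeta-v-\lambda s)^{-2}\right\rangle. \tag{9}$$

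*Proof.* For $0<\lambda<1$, put

$$Y=(1-\lambda)V^2G(x,\lambda),\qquad Z=\frac{x-\lambda Y}{1-\lambda}.$$

Then $\operatorname{Im}Z>0$, and (8) states that $Y=\Sigma(Z)$. Hence $(1-\lambda)Z+\lambda\Sigma(Z)=x$. Differentiating in $x$ and in $\lambda$ gives

$$[1-\lambda+\lambda\Sigma'(Z)]\,\partial_xZ=1,\qquad [1-\lambda+\lambda\Sigma'(Z)]\,\partial_\lambda Z=Z-Y .$$

It follows that $\partial_\lambda Y=(Z-Y)\,\partial_xY$.

Now set $x=\zeta-\lambda s$, which stays in the upper half-plane, and let $y(\lambda)=Y(\zeta-\lambda s,\lambda)$. Along this path, $(1-\lambda)(Z-Y-s)=\zeta-s-y$. Therefore

$$y'=(Z-Y-s)\,\partial_xY=(\zeta-s-y)\,V^2\partial_xG .$$

Since $\operatorname{Im}y\le0$, the number $\zeta-s-y$ lies in the upper half-plane. Its principal logarithm thus satisfies

$$\frac{d}{d\lambda}\ln(\zeta-s-y)=-V^2\partial_xG=V^2\int\frac{d\rho_\lambda(v)}{(\zeta-v-\lambda s)^2}.$$

Integrating from 0 to 1, with $y(0)=\Sigma(\zeta)$ and $y(1)=0$, gives (9). ∎

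Let $T>0$. The product formula for the hyperbolic cosine gives

$$f(E)=E-\mu-2T\ln2-4T\sum_{n\ge0}\ln\frac{|z_n-E|}{\omega_n}.$$

By Schur complements,

$$\det(z-H(v,\lambda))=(z-v-\lambda s(z))\det(z-R),$$

$$\det(z-H_{\rm ad})=(z-s(z)-\Sigma(z))\det(z-R)\det(z-A).$$

Write $s_n=s(z_n)$, and note that $\operatorname{Im}s_n\le0$. Since $\operatorname{Tr}H_{\rm ad}=\operatorname{Tr}H+\operatorname{Tr}A$, we obtain

$$L=\lambda e_0+v-\mu-2T\ln2-4T\sum_{n\ge0}\ln\frac{|z_n-v-\lambda s_n|}{\omega_n}, \tag{10}$$

$$E_{\rm ad}=-4T\sum_{n\ge0}\ln\left|1-\frac{\Sigma(z_n)}{z_n-s_n}\right|. \tag{11}$$

Because $|z_n-v-\lambda s_n|\ge\omega_n$, we may differentiate (10) termwise:

$$\partial_v^2L=4T\sum_{n\ge0}\operatorname{Re}\,(z_n-v-\lambda s_n)^{-2}. \tag{12}$$

This series converges uniformly. Inserting (9) into each term of (11) and comparing with (12) proves (5) for $T>0$.

As $T\to0$, $E_{\rm ad}$ converges to its zero-temperature value, and $L$ does so uniformly. The positive measures $\chi\,dv$ have mass at most 2. They therefore converge against continuous functions of compact support, in particular against $\rho_\lambda$. By (F1),

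$$\int\rho_\lambda\,\chi\,dv\le\frac{2}{\pi V\sqrt{\lambda(1-\lambda)}},$$

which is integrable in $\lambda$. Dominated convergence proves the case $T=0$. ∎

### 6.3 Proofs of Theorem 2 and Corollary 1

**Part (a).** Admissibility gives $|s_n|\le K_T:=1+1/(\pi T)$. Allow complex displacements from $Q$ of size at most $\pi T/4$ in $v$ and $\pi T/(4K_T)$ in $\lambda$. On this neighbourhood, both factors

$$\frac{z_n-v-\lambda s_n}{i\omega_n},\qquad \frac{\bar z_n-v-\lambda\bar s_n}{-i\omega_n}$$

have real part at least $1/2$. For real arguments, the sum of their logarithms is twice the logarithm in (10).

Since $|s_n-e_0|\le1/\omega_n$, the two factors equal

$$1\pm\frac{\mu-v-\lambda e_0}{i\omega_n}+O(\omega_n^{-2}).$$

The first-order terms cancel, so the sum of their logarithms is $O(\omega_n^{-2})$, uniformly over admissible hosts. Thus $L$ is holomorphic on this neighbourhood and bounded there by a constant depending only on $T$.

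By Theorem 1 and (F2),

$$\Big|E_{\rm ad}-\sum_j\alpha_jL(v_j,\lambda_j)\Big|=V^2\left|\langle\partial_v^2(L-\Pi_pL)\rangle\right|\le Ce^{-cp}.$$

Interpolating the constant 1 gives $\sum_j\alpha_j=0$. Interpolating the data $\operatorname{sign}\alpha_j$ gives $\sum_j|\alpha_j|\le C_0p^5$.

**Part (b).** Choose $\lambda_*\in(0,\tfrac12]$ with $\lambda_*+2\sqrt{\lambda_*}\le\delta/2$ and $\lambda_*K\le\delta/4$. For $\lambda\le\lambda_*$ we have $\|X_\lambda-\mathsf a\|\le\delta/2$. The average is therefore supported on three rectangles: $[-2,2]\times[\lambda_*,1]$, and the two components of

$$\{(v,\lambda)\in Q:\ \lambda\le\lambda_*,\ \operatorname{dist}(v,J)\ge\delta/2\}.$$

Set $\gamma=\min(\lambda_*\Gamma,\delta/4)$. On all three rectangles,

$$|z_n-v-\lambda s_n|\ge\max(\omega_n,\gamma).$$

The bound by $\gamma$ follows from the imaginary part on the first rectangle and from the real part on the other two. Complex displacements of $\gamma/4$ in $v$ and $\gamma/(4K)$ in $\lambda$ lose at most a factor of 2. The holomorphic continuation of (12) is thus bounded by

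$$16T\sum_{n\ge0}\max(\omega_n,\gamma)^{-2}\le\frac{16}{\pi}\int_0^\infty\max(\omega,\gamma)^{-2}d\omega=\frac{32}{\pi\gamma}.$$

On each rectangle, subtract from $L$ its first-order Taylor polynomial in $v$ about a fixed value of $v$ in that rectangle. The remainder is a double integral of (12), so it is holomorphic with a bound independent of $T$. Both $\partial_v^2$ and $\partial_v^2\Pi_p$ annihilate the subtracted part. Apply (F2) on each rectangle and add the three contributions to the average. ∎

**Corollary 1.** Regard blocks $2,\dots,d$ as part of the host, and apply Theorem 1 to block 1. Modifying orbital 1 does not change the couplings of the other blocks, because the binding orbitals are orthogonal. We may therefore repeat the argument for each remaining block. This gives the identity.

For the finite model, use Theorem 2(a) at each step. Every intermediate host is admissible, since bonds are only weakened and $R$ is unrestricted. Each step multiplies the absolute coefficient sum by at most $1+C_0p^5$. Hence $(p^2+1)^d$ values of $F$ give an error of at most $d(1+C_0p^5)^{d-1}Ce^{-cp}$. ∎

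### 6.4 Information contained in one monometallic particle

Let $\kappa$ be a finite linear combination of point evaluations on $Q$ and functionals $\langle\partial_v^2\,\cdot\,\rangle$ of admissible adsorbates. Assume that $\kappa[1]=0$ and $|\kappa[F]|\le N\|F\|$ for all $F$. Define

$$\Psi_\kappa(w,t)=\kappa[\ln(1-wv-t\lambda)].$$

This function is holomorphic and bounded by $CN$ on $D=\{|w|<\tfrac18,\ |t|<\tfrac14\}$.

**Lemma 2.** *Suppose that $|\kappa[L]-\beta_0|\le N\eta$ throughout $\mathcal F$, for some constant $\beta_0$. Then $|\Psi_\kappa|\le CN\eta^\theta$ on $\tfrac12D$. The constants depend only on $T$, $J$ and the reference NP.*

*Proof.* We may assume $\eta\le1$, so that $|\beta_0|\le CN$. Choose $B$ so that $(-B,B)$ contains the spectra of $R$ and of all matrices $H(v,\lambda)$ arising from $\mathcal F$ and $Q$. Fix $\tau$.

The function $\kappa[L]-\beta_0$ is holomorphic in $\mu$ for $|\operatorname{Im}\mu|<\pi T$. On compact subsets of this strip it is bounded by $CN$. Fact (F3) and Cauchy's estimate give $|\kappa[\partial_\mu L]|\le CN\eta^\theta$ on $J$.

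With $n_F(E)=(1+e^{(E-\mu)/T})^{-1}$, we have

$$\partial_\mu L=-2\operatorname{Tr}n_F(H(v,\lambda))+2\operatorname{Tr}n_F(R).$$

This is holomorphic in $\mu$ outside the segments $[-B,B]\pm i\omega_n$. On compact subsets of that connected region, it and its second $v$-derivative are bounded uniformly in $(v,\lambda,\tau)$. Fix a contour $\mathcal C$ that encloses $[-B,B]+i\pi T$ and no other segment. A second application of (F3) gives $|\kappa[\partial_\mu L]|\le CN\eta^\theta$ on $\mathcal C$.

As a function of $\mu$, $n_F(E)$ has residue $T$ at $\mu=E+i\pi T$. For large real $z$, the residue theorem therefore gives

$$\frac1{2\pi i}\oint_{\mathcal C}\ln\left(1-\frac{\mu-i\pi T}{z}\right)\partial_\mu L\,d\mu=-2T\ln\frac{\det(z-H(v,\lambda))}{z\det(z-R)}=-2T\ln\left(1-\frac vz-\frac{\lambda s_\tau(z)}z\right),$$

where $s_\tau(z)=e_0+\tau b^\dagger(z-R)^{-1}b$. Applying $\kappa$ shows that

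$$|\Psi_\kappa(1/z,\,s_\tau(z)/z)|\le CN\eta^\theta .$$

Let $z\in(z_*,2z_*)$ and $\tau\in(\tfrac12,1)$, with $z_*$ fixed and large. Since $b^\dagger(z-R)^{-1}b>0$, the points $(1/z,s_\tau(z)/z)$ fill a real open subset of $D$. A final application of (F3) completes the proof. ∎

### 6.5 Proof of Theorem 3

Define

$$\kappa[F]=V^2\langle\partial_v^2F\rangle-\sum_j\hat\alpha_jF(v_j,\lambda_j).$$

By (4), $\kappa[1]=0$ and we may take $N=1+C_0p^5$. By Theorem 1, the prediction error on any host is, up to sign,

$$e=\kappa[L]+\beta-\hat\beta .$$

*Error on the training family.* The coefficients of Theorem 2(a), with intercept $\beta$, are feasible. Their residual at each training point is at most $\eta+Ce^{-cp}$. The least-squares residual therefore has Euclidean norm at most $p(\eta+Ce^{-cp})$. Hence $|e|\le(p+1)(\eta+Ce^{-cp})$ on the training grid.

The reference particle is finite and $T>0$. Thus $\kappa[L]$ is holomorphic in $(\mu,\tau)$, and bounded by $CN$, on a fixed neighbourhood of $J\times[\tfrac12,1]$. Interpolation reproduces the constant $\beta-\hat\beta$, so (F2) gives

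$$\sup_{\mathcal F}|e|\le N\eta_1,\qquad \eta_1=C(\eta+e^{-cp}).$$

*Moments.* Lemma 2 now bounds $\Psi_\kappa$. For $i+j\ge1$, its Taylor coefficient of $w^it^j$ is

$$-\frac{(i+j-1)!}{i!\,j!}\,\kappa[v^i\lambda^j].$$

Cauchy's estimates, together with $\kappa[1]=0$, give

$$|\kappa[v^i\lambda^j]|\le C^{i+j+1}N\eta_1^\theta\qquad(i,j\ge0).$$

*Error on an arbitrary host.* Section 6.3 shows that $L$ is uniformly holomorphic and bounded near $Q$. By (F2), for every $q\ge2$ we have $\|L-\Pi_qL\|\le Ce^{-cq}$, and $\Pi_qL$ has absolute coefficient sum at most $C^q$. Consequently,

$$|\kappa[L]|\le CN\left(e^{-cq}+C^q\eta_1^\theta\right).$$

If $\eta_1$ is small, take $q$ to be a sufficiently small fixed multiple of $\log(1/\eta_1)$, rounded up. This gives $|\kappa[L]|\le CN\eta_1^{\theta'}$ for some $\theta'\in(0,1)$. Otherwise the same bound follows from $|\kappa[L]|\le CN$.

Applied to a training host, this bound also gives $|\beta-\hat\beta|\le N\eta_1+CN\eta_1^{\theta'}$. Adding the two estimates proves (7). ∎

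### 6.6 Proof of Theorem 4

Write $y=(V^2,a)\in\mathcal Y=[\tfrac12,1]\times[-1,1]$. Let $\kappa_y=V^2\langle\partial_v^2\,\cdot\,\rangle$ be the functional of this adsorbate. The assumed approximations $\tilde E_y$ are uniformly bounded functions on $\mathcal F$. They span a space of dimension $r\le m+1$.

We use the maximal-volume argument [22]. Choose $y_1,\dots,y_r$ so that the absolute determinant of $\tilde E_{y_1},\dots,\tilde E_{y_r}$, in a fixed basis, is at least half its supremum. Cramer's rule gives

$$\tilde E_y=\sum_k\gamma_k(y)\tilde E_{y_k},\qquad|\gamma_k(y)|\le2 .$$

The functional $\kappa=\kappa_y-\sum_k\gamma_k(y)\kappa_{y_k}$ therefore satisfies the hypothesis of Lemma 2, with $N=1+2r$, $\eta=\varepsilon$ and $\beta_0=0$.

By Lemma 1 with $\zeta=1/w$ and $s=t/w$, and by analytic continuation,

$$\Psi_{\kappa_y}(w,t)=\Phi_y(w,\xi):=\ln\left(1-\frac{V^2w\xi}{1-aw}\right),\qquad \xi=\frac w{1-t}.$$

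The functions $\Phi_y$ are holomorphic and uniformly bounded for $|w|,|\xi|<\tfrac12$. The real points of $\tfrac12D$ with $w>0$ map onto a real open subset of this polydisc. Lemma 2 and (F3) give

$$\Big|\Phi_y-\sum_k\gamma_k(y)\Phi_{y_k}\Big|\le CN\varepsilon^\theta\qquad\text{for }|w|,|\xi|\le\tfrac14 .$$

For $i\ge1$ and $j\ge0$, the coefficient of $\xi^iw^{i+j}$ in $\Phi_y$ is

$$-\frac1i\binom{i+j-1}{j}V^{2i}a^j .$$

Let $p=\lfloor\sqrt r\rfloor+1$. By Cauchy's estimates, each of the $p^2$ monomials $M(y)=V^{2i}a^j$ with $1\le i\le p$ and $0\le j<p$ satisfies

$$\Big|M(y)-\sum_k\gamma_k(y)M(y_k)\Big|\le C^pN\varepsilon^\theta\qquad(y\in\mathcal Y). \tag{13}$$

Since $p^2>r$, some nonzero combination $P$ of these monomials vanishes at $y_1,\dots,y_r$. Normalize it so that $\sup_{\mathcal Y}|P|=1$. By (F2), its absolute coefficient sum is at most $C^p$. Summing (13) with these coefficients, and using $N\le2p^2$, gives

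$$1\le C^p\varepsilon^\theta .$$

Hence $p\ge c\log(1/\varepsilon)$. The theorem follows from $m+1\ge r\ge(p-1)^2$. ∎

## Data Availability

No data were generated for this work.
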